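\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\bbB{{\mathbb B}}
\def\bbC{{\mathbb C}}
\def\bbE{{\mathbb E}}
\def\bbN{{\mathbb N}}
\def\bbR{{\mathbb R}}
\def\bbS{{\mathbb S}}
\def\bbT{{\mathbb T}}
\def\bbZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Solid hulls of weighted $H^\infty$-spaces in several complex variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known descriptions of solid hulls of weighted $H^\infty$-spaces say that Parseval's formula gives the only restriction on the size of the Taylor coefficients. We show that this principle breaks down in several variables. On every bounded pseudoconvex complete Reinhardt domain with $C^2$ boundary in $\bbC^n$, $n\geq 4$, there is a power series with bounded $L^2$-means on all tori whose coefficients are not dominated by those of any bounded holomorphic function. In particular, the theorem of de Leeuw, Kahane, Katznelson and Kislyakov does not extend to the ball. For radial weights $v$ on the ball or on $\bbC^n$, $n \geq 4$, we determine exactly when the principle is valid: this happens if and only if the normalized monomials of degrees $2^j$ sum to an element of $H_v^\infty$. The condition is sufficient in every dimension.
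\end{abstract}

\maketitle

\section{Introduction and preliminaries}

De Leeuw, Kahane and Katznelson \cite{dLKK} proved that every square summable sequence is dominated by the Fourier coefficients of a continuous function. Kislyakov \cite{K1} showed that the function can be taken analytic, on the disc and also on the bidisc. His theorem is the basis of the descriptions of the solid hull of $H_v^\infty$ in one variable, given in \cite{BST} for doubling weights and in \cite{BT1}, \cite{BT2}, \cite{BLT} for weights with the regularity condition $(b)$. In all these cases the solid hull is obtained by replacing the maximum modulus by the $L^2$-mean in the definition of the norm. The resulting formula makes sense on any Reinhardt domain, and the question is how far it remains true.

In Theorem \ref{main1} we prove that it is false for $H^\infty$ of the unit ball of $\bbC^n$, $n\geq4$, and indeed for every smoothly bounded pseudoconvex complete Reinhardt domain in these dimensions. The failure is detected by a coefficient multiplier into $\ell_1$. In Theorem \ref{main2} we characterize the radial weights on the ball and on $\bbC^n$, $n\geq 4$, for which the formula holds. For those weights we obtain the solid hull in all dimensions; they include the standard, exponential and Gaussian weights. The negative results come from Theorem \ref{convex}, which shows that the de Leeuw--Kahane--Katznelson theorem fails, by a power of the number of terms, for polynomials with a prescribed convex spectrum in $\bbZ^4$. We do not know whether the ball behaves in the same way for $n=2,3$, and our method does not apply to the polydisc.

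We now fix the notation. Let $\Omega\subset\bbC^n$ be a complete Reinhardt domain. A holomorphic function $f(z)=\sum_\alpha \hat f(\alpha)z^\alpha$ on $\Omega$ is identified with the family of its coefficients, indexed by $\alpha\in\bbN_0^n$. The degree of $z^\alpha$ is $|\alpha|=\alpha_1+\dots+\alpha_n$. The \emph{solid hull} $S(X)$ of a space $X$ of holomorphic functions consists of the families $b=(b_\alpha)$ for which there is $f\in X$ with $|b_\alpha|\le|\hat f(\alpha)|$ for all $\alpha$; see \cite{AS}. We put
\[
M_2(b,z)=\Big(\sum_\alpha |b_\alpha|^2|z^\alpha|^2\Big)^{1/2}.
\]
Thus $M_2(f,z)$ is the $L^2$-mean of $f$ over the torus $\{(w_1z_1,\dots,w_nz_n): w\in\bbT^n\}$.

We write $\bbB_n$ for the Euclidean unit ball and $\bbS$ for its boundary. Let $R=1$ or $R=\infty$. As in \cite{BLT}, a \emph{weight} is a continuous non-increasing function $v:[0,R[\,\to\,]0,\infty[$ such that $r^dv(r)\to0$ as $r\to R$, for every $d$. The space $H_v^\infty$ consists of the holomorphic functions on $\{z\in\bbC^n:|z|<R\}$ with $\|f\|_v=\sup_z v(|z|)|f(z)|<\infty$. We define
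\[
H_v^{2,\infty}=\big\{b:\ \|b\|_{2,v}=\sup_{|z|<R}v(|z|)M_2(b,z)<\infty\big\},
\]
and $H^{2,\infty}(\Omega)=\{b:\sup_{z\in\Omega}M_2(b,z)<\infty\}$. By Parseval's formula,
\begin{equation}\label{incl}
S(H^\infty(\Omega))\subset H^{2,\infty}(\Omega),\qquad S(H_v^\infty)\subset H_v^{2,\infty}.
\end{equation}
Kislyakov's theorem gives equality in the first inclusion for the disc and the bidisc. The block descriptions in \cite{BST}, \cite{BT1}, \cite{BT2} and \cite{BLT} give equality in the second one for the weights treated there.

Further results on solid hulls in one variable can be found in \cite{JVA} and \cite{Sch}. For the majorization problem in other settings we refer to \cite{Bo}, \cite{K2} and \cite{DMP}. A different effect of convex spectra with many extreme points, the failure of Nehari's theorem, is studied in \cite{Bam}. Our proofs use some known ideas: Riesz products in Section \ref{sec2}, and the parabolic rescaling of a domain at a boundary point in Section \ref{sec3}. The recursion in Lemma \ref{tree} is of the kind used by Burling \cite{Bu} for coloring problems. In Section \ref{sec4} we adapt Nazarov's method \cite{N}, which goes back to Bang \cite{Ba}, of choosing signs that maximize a convex functional. The splitting of the degrees into blocks is a variant of that of Lusky \cite{L}.

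\section{Polynomials with convex spectrum.}\label{sec2}

In this section the points of $\bbR^4$ are written as $(p,q)\in\bbR^3\times\bbR$. For $t\in\bbR^3$ we set $\ell_t(p,q)=t\cdot p-q$.

\begin{theorem}\label{convex}
For every integer $D\geq2$ there are finite non-empty sets $A,B\subset\bbZ^4$ with $|A|=2^D$ and with the following properties.

\noindent$(i)$ For every $f\in C(\bbT^4)$ and every injective affine map $\iota:\bbZ^4\to\bbZ^4$,
\[
\sum_{\gamma\in A}|\hat f(\iota\gamma)|\le 2\Big(\frac4\pi\Big)^D\Big(\|f\|_\infty+\sum_{\beta\in B}|\hat f(\iota\beta)|\Big).
\]
\noindent$(ii)$ For every $\beta\in B$ there is $t\in\bbR^3$ with $\ell_t(\beta)>\max_{\gamma\in A}\ell_t(\gamma)$.
\end{theorem}

By $(ii)$, the set $B$ does not meet the convex hull of $A$. Since $\log_2(\pi/2)>0.65$, we obtain at once

\begin{corollary}
If a trigonometric polynomial $f$ has its spectrum in the convex hull of $A$ and $|\hat f|\geq1$ on $A$, then $\|f\|_\infty\geq\frac12|A|^{0.65}$.
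\end{corollary}

Without the restriction on the spectrum one could achieve $\|f\|_\infty\le C|A|^{1/2}$, by \cite{dLKK}.

\begin{proof}[Proof of Theorem \ref{convex}]
Let $W=\{0,1\}^D$. For $s\in W$, let $s|k$ be the word formed by the first $k$ letters of $s$, and let $e_s\in\bbZ^W$ be the corresponding unit vector. For $m\in\bbZ^W$ and a word $w$ of length $|w|\le D$, let $m(w)$ be the sum of the $m_s$ over all $s$ beginning with $w$. Let $\Gamma_s$ be the set of those $m'\in\bbZ^W$ for which $m'(w0)=m'(w1)=0$ whenever $w=s|k$, $0\le k<D$. Finally, put
\[
\mathcal N=\big\{e_s+m':\ s\in W,\ m'\in\Gamma_s\cap\{-1,0,1\}^W,\ m'\neq0\big\}.
\]
Note that $m'_s=0$ for $m'\in\Gamma_s$, so that $\mathcal N\subset\{-1,0,1\}^W$.

$1^\circ$. \emph{A random point of $\bbT^W$.} Let $\zeta$ be uniformly distributed on $\bbT$. For $|w|<D$ let $\vartheta_w$ have the density $\frac12\cos\vartheta$ on $[-\pi/2,\pi/2]$. We take all these variables independent and define
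\[
\omega_s=\zeta\exp\Big(i\sum_{k=1}^D(2s_k-1)\vartheta_{s|k-1}\Big),\qquad c(m)=\bbE\Big(\bar\zeta\prod_{s}\omega_s^{m_s}\Big).
\]
Then $c(m)=0$ unless $m(\emptyset)=1$, and in that case
\[
c(m)=\prod_{|w|<D}\chi\big(m(w1)-m(w0)\big),\qquad \chi(j)=\frac12\int_{-\pi/2}^{\pi/2}\cos(j\vartheta)\cos\vartheta\,d\vartheta.
\]
We have $\chi(0)=1$, $\chi(\pm1)=\pi/4$, and $\chi(j)=0$ for all other odd $j$. In particular $c(e_s)=(\pi/4)^D$.

Suppose that $c(m)\neq0$ and $m(w)=1$, where $|w|<D$. Then $m(w1)-m(w0)$ is odd, hence equal to $\pm1$. So one of the numbers $m(w0)$, $m(w1)$ is $1$ and the other one is $0$. Starting from the empty word, we find $s\in W$ with $m-e_s\in\Gamma_s$. Therefore
\begin{equation}\label{spec}
m\in\{-1,0,1\}^W,\ c(m)\neq0\quad\Longrightarrow\quad m\in\{e_s:s\in W\}\cup\mathcal N.
\end{equation}

$2^\circ$. \emph{The frequencies.} We claim that there are points $a_s\in\bbR^4$, $s\in W$, such that for every $m\in\mathcal N$ some $t\in\bbR^3$ satisfies
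\begin{equation}\label{sep}
\ell_t(m\cdot a)>\max_{r\in W}\ell_t(a_r),\qquad\text{where } m\cdot a=\sum_{r\in W}m_ra_r.
\end{equation}
Choose vectors $y_w\in\bbR^2$, $|w|<D$, whose coordinates are, all together, algebraically independent over $\mathbb Q$. Then no $y_w$ is linearly dependent on a non-trivial integer combination of the other ones. For small $\varepsilon>0$ put
\[
x_s=\sum_{k=1}^Ds_k\,\varepsilon^{3^k},\qquad Y_s=\sum_{k=1}^Ds_k\,\varepsilon^k\,y_{s|k-1},\qquad a_s=(x_s,Y_s,x_s^2).
\]
The constants in the symbols $O$ below do not depend on $\varepsilon$.

Fix $m=e_s+m'\in\mathcal N$. Let $k$ be the least length of a word on which $m'$ has a non-zero sum. Since $m'\in\Gamma_s$, we have $k\geq2$. Let $w^*=s|k-1$ and
\[
y=\sum_{|w|=k-1}m'(w1)\,y_w.
\]
The coefficient of $y_{w^*}$ in this sum is zero. Not all coefficients are zero, since $m'(w0)=-m'(w1)$ for $|w|=k-1$. Hence there is a unit vector $\eta\in\bbR^2$ with $\eta\cdot y_{w^*}=0$ and $\eta\cdot y>0$. We take
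\[
\tau=\varepsilon^{2\cdot3^{k-1}},\qquad t=(2x_s,\tau\eta).
\]
For every $r\in W$,
\[
\ell_t(a_r)-\ell_t(a_s)=-(x_r-x_s)^2+\tau\,\eta\cdot(Y_r-Y_s).
\]
If $r$ begins with $w^*$, then $Y_r-Y_s=(r_k-s_k)\varepsilon^ky_{w^*}+O(\varepsilon^{k+1})$. If it does not, then $(x_r-x_s)^2\geq\tau/4$ and $Y_r-Y_s=O(\varepsilon)$. In both cases, for small $\varepsilon$,
\begin{equation}\label{up}
\ell_t(a_r)-\ell_t(a_s)\le O(\tau\varepsilon^{k+1}).
\end{equation}
On the other hand,
\[
\ell_t(m\cdot a)-\ell_t(a_s)=\tau\,\eta\cdot\sum_rm'_rY_r+\sum_rm_r'(2x_sx_r-x_r^2).
\]
By the choice of $k$ we have $\sum_r m_r'Y_r=\varepsilon^ky+O(\varepsilon^{k+1})$. On the set of those $r$ which begin with a given word of length $k-1$, the $m'_r$ sum to zero and $x_r$ varies by $O(\varepsilon^{3^k})$. So the second sum is $O(\varepsilon^{3^k})$. This is $O(\tau\varepsilon^{k+1})$, because $3^{k-1}\geq k+1$. We obtain
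\begin{equation}\label{low}
\ell_t(m\cdot a)-\ell_t(a_s)=(\eta\cdot y)\,\tau\varepsilon^k+O(\tau\varepsilon^{k+1}).
\end{equation}
As $\mathcal N$ is finite, \eqref{up} and \eqref{low} prove the claim when $\varepsilon$ is small.

The inequalities \eqref{sep} persist under small perturbations of the $a_s$ and under multiplication of all $a_s$ by a positive number. We may therefore assume that $a_s\in\bbZ^4$ and that the points $m\cdot a$, $m\in\{-1,0,1\}^W$, are all different. The sets
\[
A=\{a_s:s\in W\},\qquad B=\{m\cdot a:m\in\mathcal N\}
\]
then satisfy $(ii)$.

$3^\circ$. \emph{Proof of $(i)$.} Write $\iota\gamma=\alpha+L\gamma$. Averaging $z^{-\alpha}f(z)$ over the finite subgroup of $\bbT^4$ which annihilates $L\bbZ^4$, and changing variables, we get a continuous function with Fourier coefficients $\hat f(\iota\gamma)$, $\gamma\in\bbZ^4$, and norm at most $\|f\|_\infty$. So we may assume that $\iota$ is the identity.

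Choose $\kappa_s\in\bbT$ with $\kappa_s\hat f(a_s)=|\hat f(a_s)|$. The Riesz product
\[
R_\omega(z)=\prod_{s\in W}\big(1+\re(\kappa_s\omega_sz^{-a_s})\big)
\]
is non-negative and has integral $1$. Consequently, the number
\[
\bbE\Big(\bar\zeta\int_{\bbT^4}fR_\omega\Big)=\sum_{m\in\{-1,0,1\}^W}2^{-\sum_s|m_s|}\,\kappa^m\,c(m)\,\hat f(m\cdot a)
\]
has modulus at most $\|f\|_\infty$. The terms with $m=e_s$ add up to $\frac12(\pi/4)^D\sum_{\gamma\in A}|\hat f(\gamma)|$. By \eqref{spec}, the sum of the remaining terms has modulus at most $\sum_{\beta\in B}|\hat f(\beta)|$.
\end{proof}

\section{The solid hull of $H^\infty$ on smooth Reinhardt domains.}\label{sec3}

Throughout this section $n\geq4$, and $\Omega\subset\bbC^n$ is a bounded pseudoconvex complete Reinhardt domain with $C^2$ boundary.

\begin{theorem}\label{main1}
There are non-negative families $b\in H^{2,\infty}(\Omega)$ and $\lambda$ such that
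\[
\sum_\alpha\lambda_\alpha|\hat f(\alpha)|\le\|f\|_\infty\quad\text{for all }f\in H^\infty(\Omega),\qquad\text{but}\qquad\sum_\alpha\lambda_\alpha b_\alpha=\infty.
\]
In particular $S(H^\infty(\Omega))\neq H^{2,\infty}(\Omega)$.
\end{theorem}

The theorem shows that $b$ is not even dominated by a finite sum of families $(|\hat f(\alpha)|)$ with $f\in H^\infty(\Omega)$. We shall deduce it from the following finite version. The control of the degrees will be needed in Section \ref{sec4}.

\begin{proposition}\label{finite}
For every $C\geq1$ there are $0<q_-<q_+$ with the following property. For all sufficiently large real $N$ there are non-negative families $b$ and $\lambda$, supported in $\{\alpha:q_-N^2\le|\alpha|\le q_+N^2\}$, such that
\[
\sup_{z\in\Omega}M_2(b,z)\le2,\qquad\sum_\alpha\lambda_\alpha b_\alpha\geq C,\qquad\sum_\alpha\lambda_\alpha|\hat f(\alpha)|\le\|f\|_\infty\quad(f\in H^\infty(\Omega)).
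\]
\end{proposition}

The idea is as follows. We place a copy of $A$ among the monomials of high degree. By Theorem \ref{convex}$(i)$, a bounded majorant must have a large coefficient at some point of the corresponding copy of $B$. By $(ii)$, there is a torus on which this extra monomial is much larger than all monomials of the copy of $A$, although it is still very small there. Near each of these tori we place further copies, of much higher degree, and we continue until the small contributions add up to a contradiction. The bookkeeping is done by the first of two lemmas.

\begin{lemma}\label{tree}
Let $B$ be a finite non-empty set and $K,\Lambda>1$. Let $\varphi$ and $\varphi_\beta$, $\beta\in B$, be positive continuous functions on $\bbR^3$ which vanish at infinity, with $\varphi\le2$. Assume that there are distinct points $u_\beta$ with $\varphi_\beta(u_\beta)>K\varphi(u_\beta)$. Then there is a finite family of maps $S_j(u)=(u-c_j)/\rho_j$, $j\in J$, where $c_j\in\bbR^3$ and $\rho_j>0$, such that $\rho_j/\rho_{j'}\notin[1/\Lambda,\Lambda]$ for $j\neq j'$,
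\begin{equation}\label{t1}
\sup_u\sum_{j\in J}\varphi(S_ju)<4,
\end{equation}
and, for every choice of elements $\beta_j\in B$,
\begin{equation}\label{t2}
\sup_u\sum_{j\in J}\varphi_{\beta_j}(S_ju)\geq K.
\end{equation}
\end{lemma}

\begin{proof}
We show that for each $\tau>-2$ there is such a family with $3+\tau$ in place of $4$ in \eqref{t1} and $K\tau$ in place of $K$ in \eqref{t2}. The lemma is the case $\tau=1$. For $\tau\le0$ the empty family will do. Put $w_\beta=\varphi(u_\beta)\in\,]0,2]$. We proceed by induction in steps of $\min_\beta w_\beta$. So let $\tau>0$, and let $\cF_\beta$ be a family for the value $\tau-w_\beta$.

The new family consists of the identity and of the maps
\[
u\mapsto S\big((u-u_\beta)/\varepsilon_\beta\big),\qquad S\in\cF_\beta,\ \beta\in B.
\]
The numbers $\varepsilon_\beta>0$ are chosen one after the other, so small that the condition on the ratios of the scales holds. Let $\Phi_\beta=\sum_{S\in\cF_\beta}\varphi\circ S$. For the new family, the sum in \eqref{t1} equals
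\[
\varphi(u)+\sum_\beta\Phi_\beta\big((u-u_\beta)/\varepsilon_\beta\big).
\]
The points $u_\beta$ are distinct and the functions $\Phi_\beta$ vanish at infinity. Hence, as the $\varepsilon_\beta$ tend to $0$, the upper limit of the supremum of this sum is at most
\[
\max\Big(2,\ \max_\beta\big(w_\beta+\sup\Phi_\beta\big)\Big)<3+\tau.
\]

Next consider a choice as in \eqref{t2}, and let $\beta$ be the element assigned to the identity. The choice induces one for $\cF_\beta$, and the corresponding sum is at least $K(\tau-w_\beta)$ at some point $u'$. At $u=u_\beta+\varepsilon_\beta u'$ the whole sum is at least
\[
\varphi_\beta(u_\beta+\varepsilon_\beta u')+K(\tau-w_\beta).
\]
Only finitely many points $u'$ occur, and they do not depend on $\varepsilon_\beta$. So this is at least $K\tau$ for all choices, if the $\varepsilon_\beta$ are small.
\end{proof}

For the second lemma let $n=4$. Since $\Omega$ is pseudoconvex, the set
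\[
G=\{t\in\bbR^4:\exp t=(e^{t_1},\dots,e^{t_4})\in\Omega\}
\]
is convex. It is bounded above in each coordinate and has $C^2$ boundary. The function $h(t)=\sum_i(t_i+e^{t_i})$ attains its maximum over $\overline G$ at a point $t^0\in\partial G$. The outer normal $\nu=\nabla h(t^0)$ has positive coordinates. The Hessian of $h$ is positive definite and $G\subset\{h\le h(t^0)\}$, so the second fundamental form of $\partial G$ at $t^0$ is definite.

We can therefore choose a linear isomorphism $\Theta:\bbR^3\times\bbR\to\bbR^4$ with $\nu\cdot\Theta(u,\sigma)=-\sigma$ such that, for $(u,\sigma)$ near the origin,
\[
t^0+\Theta(u,\sigma)\in\overline G\iff\sigma\geq\psi(u),\qquad\text{where }\psi(u)=|u|^2+o(|u|^2).
\]
By convexity there is $c>0$ such that, for all $(u,\sigma)$,
\begin{equation}\label{cone}
t^0+\Theta(u,\sigma)\in\overline G\quad\Longrightarrow\quad\sigma\geq c\min(|u|^2,|u|).
\end{equation}
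Define the linear isomorphism $\Theta'$ by $\Theta'(p,q)\cdot\Theta(u,\sigma)=p\cdot u-q\sigma$. Then $\Theta'(0,1)=\nu$. For large $N$ put
\[
z_N(u,\sigma)=\exp\big(t^0+\Theta(u/N,\sigma/N^2)\big),\qquad\xi_N(u)=z_N\big(u,N^2\psi(u/N)\big)\in\overline\Omega.
\]

\begin{lemma}\label{scale}
For $i$ in a finite set, let $p_i,c_i\in\bbR^3$, $q_i>0$ and $E_i(u)=\exp(p_i\cdot u-q_i|u|^2)$. Let $\alpha_i^N\in\bbZ^4$ satisfy $\alpha_i^N=\Theta'(Np_i,N^2q_i)+O(1)$ as $N\to\infty$. Then $\alpha_i^N\in\bbN_0^4$ for large $N$, and
\[
\lim_{N\to\infty}\ \sup_{z\in\Omega}\sum_i\frac{|z^{\alpha_i^N}|^2}{\xi_N(c_i)^{2\alpha_i^N}}=\sup_{u\in\bbR^3}\sum_i\frac{E_i(u)^2}{E_i(c_i)^2}.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $\alpha_i^N/N^2\to q_i\nu$. The supremum over $\Omega$ equals the supremum over the points $z_N(u,\sigma)$ with $(u,\sigma)\in G_N:=z_N^{-1}(\overline\Omega)$. We have
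\begin{equation}\label{prof}
e^{-\alpha_i^N\cdot t^0}z_N(u,\sigma)^{\alpha_i^N}=\exp\big((p_i+o(1))\cdot u-(q_i+o(1))\sigma\big),
\end{equation}
where the terms $o(1)$ do not depend on $(u,\sigma)$. At the point $\xi_N(c_i)$, this expression tends to $E_i(c_i)$.

By \eqref{cone}, on $G_N$ we have $\sigma\geq0$ and $|u|\le\sqrt{\sigma/c}+\sigma/(cN)$. Hence \eqref{prof} tends to $0$ as $(u,\sigma)\to\infty$ in $G_N$, uniformly in large $N$. On bounded sets it converges uniformly to $\exp(p_i\cdot u-q_i\sigma)$. Every limit of points of $G_N$, as $N\to\infty$, satisfies $\sigma\geq|u|^2$, and every point $(u,|u|^2)$ is such a limit. Since the limit functions decrease in $\sigma$, the formula follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
We may assume that $n=4$. Indeed, by rotation invariance the normal of $\partial\Omega$ at a point of $\bbC^4\times\{0\}$ lies in that subspace. So the section $\Omega\cap(\bbC^4\times\{0\})$ satisfies our assumptions. It is also the projection of $\Omega$, and families $b$, $\lambda$ for the section serve for $\Omega$ when extended by zero.

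$1^\circ$. \emph{The parameters.} Since $4/\pi<\sqrt2$, we can fix $D\geq 2$ with
\[
\kappa:=2(4/\pi)^D\,2^{-D/2}\le\frac1{2C}.
\]
Take $A$ and $B$ from Theorem \ref{convex}, and let $K=2|B|^2$. For $\beta\in B$ choose $t_\beta$ as in Theorem \ref{convex}$(ii)$. As this is an open condition, we can take the $t_\beta$ non-zero and distinct. Then the points $u_\beta=t_\beta/|t_\beta|^2$ are distinct.

For positive numbers $T$, $Q$ and $\gamma=(p,q)\in A\cup B$ put
\[
g_\gamma(u)=\exp\big(Tp\cdot u-(Q+Tq)|u|^2\big),\qquad\varphi=2^{-D}\sum_{\gamma\in A}g_\gamma^2,\qquad\varphi_\beta=g_\beta^2.
\]
We have
\[
g_\gamma(u_\beta)=\exp\big(|t_\beta|^{-2}(T\ell_{t_\beta}(\gamma)-Q)\big).
\]
So we can fix $T$ such that $\varphi_\beta(u_\beta)>K\varphi(u_\beta)$ for all $\beta\in B$, whatever the value of $Q$. Then we fix $Q$ so large that $Q+Tq>0$ and $g_\gamma^2\le2$ for all $\gamma\in A\cup B$. Apply Lemma \ref{tree}, with $\Lambda>1$ such that $\Lambda^2$ exceeds all quotients of two of the numbers $Q+Tq$. We obtain maps $S_j(u)=(u-c_j)/\rho_j$, $j\in J$.

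$2^\circ$. \emph{The family $b$.} For $j\in J$ and $\gamma=(p,q)$ let
\[
q_{j\gamma}=\frac{Q+Tq}{\rho_j^2},\qquad p_{j\gamma}=\frac{Tp}{\rho_j}+2q_{j\gamma}c_j,\qquad E_{j\gamma}(u)=\exp(p_{j\gamma}\cdot u-q_{j\gamma}|u|^2).
\]
Then
\begin{equation}\label{gauss}
g_\gamma(S_ju)=E_{j\gamma}(u)/E_{j\gamma}(c_j).
\end{equation}
For each $j$ the map $\gamma\mapsto(p_{j\gamma},q_{j\gamma})$ is an invertible affine map of $\bbR^4$. By the choice of $\Lambda$, the points $(p_{j\gamma},q_{j\gamma})$ with $j\in J$, $\gamma\in A\cup B$, are all different.

In the affine map $\gamma\mapsto\Theta'(Np_{j\gamma},N^2q_{j\gamma})$ we round the matrix entries and the constant term to integers. This gives an affine map $\iota_j:\bbZ^4\to\bbZ^4$ depending on $N$. If we compose $\iota_j$ with $\Theta'^{-1}$ and divide the components by $N$ and $N^2$ respectively, the result converges to $\gamma\mapsto(p_{j\gamma},q_{j\gamma})$. Hence, for large $N$, each $\iota_j$ is injective, and the points $\iota_j\gamma$ with $j\in J$, $\gamma\in A\cup B$, are different elements of $\bbN_0^4$. Their degrees lie between $q_-N^2$ and $q_+N^2$, for suitable $q_\pm>0$ independent of $N$.

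Write $\xi_j=\xi_N(c_j)$ and define
\[
b_\alpha=2^{-D/2}\,\xi_j^{-\alpha}\qquad\text{if }\alpha=\iota_j\gamma,\ j\in J,\ \gamma\in A,
\]
and $b_\alpha=0$ otherwise. By Lemma \ref{scale}, \eqref{gauss} and \eqref{t1}, we have $\sup_\Omega M_2(b,z)\le2$ for large $N$. There are only finitely many choices $(\beta_j)\in B^J$. So Lemma \ref{scale}, \eqref{gauss} and \eqref{t2} also show that, for large $N$ and all these choices,
\begin{equation}\label{big}
\sup_{z\in\Omega}\sum_{j\in J}|z^{\iota_j\beta_j}|^2\,\xi_j^{-2\iota_j\beta_j}>|B|^2.
\end{equation}

$3^\circ$. \emph{There is no majorant.} Let $\mathcal K$ be the convex hull of the families $(|\hat f(\alpha)|)_\alpha$ with $\|f\|_\infty\le C$. Suppose that some $a\in\mathcal K$ satisfies $a_\alpha\geq b_\alpha$ for all $\alpha$. Put $a_{j\gamma}=a_\alpha\xi_j^\alpha$, where $\alpha=\iota_j\gamma$.

Apply Theorem \ref{convex}$(i)$ with $\iota=\iota_j$ to the functions $w\mapsto f(r\xi_{j,1}w_1,\dots,r\xi_{j,4}w_4)$ on $\bbT^4$. Letting $r\uparrow1$ and taking convex combinations, we get
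\[
1\le2^{-D/2}\sum_{\gamma\in A}a_{j\gamma}\le\kappa\Big(C+\sum_{\beta\in B}a_{j\beta}\Big).
\]
Thus $\sum_{\beta\in B} a_{j\beta}\geq C$. So for each $j$ there is $\beta_j\in B$ with $a_{j\beta_j}\geq C/|B|$. Now \eqref{big} gives $\sup_\Omega M_2(a,z)>C$. This is impossible, since by the formula of Parseval and the inequality of Minkowski every $a\in\mathcal K$ satisfies $M_2(a,z)\le C$ on $\Omega$.

$4^\circ$. \emph{The family $\lambda$.} Let $F$ be the support of $b$. Let $\mathcal K'$ be the set of those $x\in\bbR^F$ which are coordinatewise below the restriction of some element of $\mathcal K$. It is convex and has $0$ in its interior, and $b\notin\mathcal K'$ by $3^\circ$. Hence there is $\lambda\in\bbR^F$ with
\[
\lambda\cdot b\geq\sup_{x\in\mathcal K'}\lambda\cdot x=C.
\]
The set $\mathcal K'$ is unbounded below in each coordinate, so $\lambda\geq0$. This $\lambda$ has the required properties.
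\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $b^{(k)}$ and $\lambda^{(k)}$ be given by Proposition \ref{finite} for $C=4^k$, $k\geq1$. Put $b=\sum_k2^{-k}b^{(k)}$ and $\lambda=\sum_k2^{-k}\lambda^{(k)}$. Then $M_2(b,z)\le2$ on $\Omega$ and $\sum_\alpha\lambda_\alpha|\hat f(\alpha)|\le\|f\|_\infty$. Since all terms are non-negative,
\[
\sum_\alpha\lambda_\alpha b_\alpha\geq\sum_k4^{-k}\sum_\alpha\lambda^{(k)}_\alpha b^{(k)}_\alpha=\infty.\qedhere
\]
\end{proof}

\section{Solid hull for radial weights with condition $(L)$.}\label{sec4}

Let $v$ be a weight on $[0,R[$. For $d>0$ let $r_d\in\,]0,R[$ be a maximum point of $r^dv(r)$, and put
\[
\mu_d=r_d^d\,v(r_d),\qquad\theta_d(r)=r^dv(r)/\mu_d\in[0,1].
\]
For integers $d$, the number $\mu_d$ is the norm of $z_1^d$ in $H_v^\infty$. The function $\log\mu_d$ is convex in $d$, so $\log\theta_d(r)$ is concave in $d$. Moreover $r_d$ is non-decreasing in $d$, and $\theta_d\to0$ uniformly on compact subsets of $[0,R[$ as $d\to\infty$.

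\begin{definition}
The weight $v$ satisfies \emph{condition $(L)$} if the lacunary series $\sum_{j\geq0}z_1^{2^j}/\mu_{2^j}$ belongs to $H_v^\infty$, that is, if
\[
\sup_{0<r<R}\ \sum_{j\geq0}\theta_{2^j}(r)<\infty.
\]
\end{definition}

We divide the positive integers into blocks. Let $m_1=1$. Given $m_k$, let $m_{k+1}$ be the least integer $d>m_k$ for which no radius $r$ satisfies both $\theta_{m_k}(r)\geq\frac12$ and $\theta_d(r)\geq\frac12$. It exists because the set $\{\theta_{m_k}\geq\frac12\}$ is compact. Put $I_k=\{m_k,\dots,m_{k+1}-1\}$. By minimality and concavity there is a radius $\rho_k$ with
\begin{equation}\label{flat}
\theta_d(\rho_k)\geq\tfrac12\qquad\text{for all }d\in I_k.
\end{equation}

\begin{theorem}\label{main2}
$(i)$ If $v$ satisfies $(L)$, then $S(H_v^\infty)=H_v^{2,\infty}$ in every dimension $n$, and this space equals
\begin{equation}\label{block}
\Big\{b:\ \sup_k\ \sup_{\zeta\in\bbS}\ v(\rho_k)\Big(\sum_{|\alpha|\in I_k}|b_\alpha|^2\rho_k^{2|\alpha|}|\zeta^\alpha|^2\Big)^{1/2}<\infty\Big\}.
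\end{equation}
$(ii)$ If $n\geq4$ and $v$ does not satisfy $(L)$, then $S(H_v^\infty)\neq H_v^{2,\infty}$. More precisely, there is a multiplier from $H_v^\infty$ into $\ell_1$ which does not map $H_v^{2,\infty}$ into $\ell_1$.
\end{theorem}

The proof is given at the end of the section. We first reformulate condition $(L)$ and look at some examples.

\begin{lemma}\label{blocks}
For every weight $v$ and every $r$ we have $\sum_k\max_{d\in I_k}\theta_d(r)\le5$. Condition $(L)$ holds if and only if $\sup_km_{k+1}/m_k<\infty$.
\end{lemma}

\begin{proof}
For $d'>d$ the quotient $\theta_{d'}(r)/\theta_d(r)$ increases with $r$. Fix $r>0$.

If $r\le r_{m_k}$, then $\theta_d(r)\le\theta_{m_k}(r)\,\theta_d(r_{m_k})$ for $d\geq m_k$. By the definition of $m_{k+1}$ this gives
\[
\max_{d\in I_k}\theta_d(r)\le\theta_{m_k}(r),\qquad\theta_{m_{k+1}}(r)\le\tfrac12\theta_{m_k}(r).
\]
These $k$ form a final segment of the integers, and they contribute at most $2$ to the sum. If $r\geq r_{m_{k+1}}$, we get in the same way
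\[
\max_{d\in I_k}\theta_d(r)\le\theta_{m_{k+1}}(r),\qquad\theta_{m_k}(r)\le\tfrac12\theta_{m_{k+1}}(r).
\]
These $k$ form an initial segment, and they also contribute at most $2$. At most one $k$ remains. This proves the first assertion.

If the quotients $m_{k+1}/m_k$ are bounded, then each $I_k$ contains a bounded number of powers of $2$, and $(L)$ follows from the first assertion. If they are unbounded, then \eqref{flat} shows that the sums $\sum_j\theta_{2^j}(\rho_k)$ are unbounded.
\end{proof}

\begin{example}
$(i)$ Assume that $\varphi(t)=-\log v(e^t)$ is of class $C^2$ and satisfies $0<\varphi''\le C_0(\varphi')^2$ for $t$ close to $\log R$. Then $(L)$ holds. Indeed, for large $d$ we have $\varphi'(\log r_d)=d$, and the second derivative of $\log\mu_d$ is $1/\varphi''(\log r_d)\geq1/(C_0d^2)$. So $-\log\theta_d(\rho_k)+C_0^{-1}\log d$ is convex in $d$. Compare its values at $m=m_k$, at $m'=m_{k+1}-1$ and at their midpoint. By \eqref{flat} we get $m+m'\le2^{C_0+1}\sqrt{mm'}$, so that $m'/m$ is bounded.

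This applies to $(1-r)^a$ and $\exp(-a/(1-r)^b)$ on the ball, and to $\exp(-ar^b)$ on $\bbC^n$, for all $a,b>0$. It also applies to $\exp(-(\log^+r)^p)$ for $p>1$. For these weights the solid hull is given by \eqref{block} in every dimension.

$(ii)$ The weight $v(r)=\big(\log\frac e{1-r}\big)^{-a}$, $a>0$, does not satisfy $(L)$. Here $\mu_d=O((\log d)^{-a})$. So at $r=1-4^{-k}$ the numbers $\theta_{2^j}(r)$, $k\le j\le2k$, are bounded below by a constant independent of $k$.
\end{example}

The main step towards Theorem \ref{main2}$(i)$ is the following majorization result for a single block.

\begin{proposition}\label{maj}
Let $1\le m\le m'$ be integers. Let $b$ be supported in $\{m\le|\alpha|\le m'\}$ and satisfy $M_2(b,\zeta)\le1$ on $\bbS$. Then there is a polynomial $P$, containing only monomials of degrees between $m$ and $m'$, such that
\[
|\hat P(\alpha)|\geq|b_\alpha|\quad\text{for all }\alpha,\qquad\sup_\bbS|P|\le C_n\,m'/m.
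\]
The constant $C_n$ depends only on $n$.
\end{proposition}

Let $\sigma$ be the normalized surface measure on $\bbS$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2(\sigma)$. Every $h\in L^2(\sigma)$ is an orthogonal sum $\sum_{d\in\bbZ}h_d$, where $h_d(e^{i\vartheta}\zeta)=e^{id\vartheta}h_d(\zeta)$. We call the $d$ with $h_d\neq0$ the degrees of $h$. Let $X^+$, respectively $X^-$, be the set of those $h$ with $|h|\le1$ whose degrees are all $\geq m$, respectively $\le m'$. With $\Psi(w)=-\log(1-|w|^2)\in[0,\infty]$, we define for polynomials $G$
\[
\cE^\pm(G)=\max_{h\in X^\pm}\int_\bbS\big(\re (G\bar h)-\Psi(h)\big)\,d\sigma.
\]
The maximum is attained. Indeed, $X^\pm$ is weakly compact in $L^2(\sigma)$, and $h\mapsto\int\Psi(h)\,d\sigma$ is convex and lower semicontinuous, hence weakly lower semicontinuous.

\begin{lemma}\label{bang}
Let $G$ be a polynomial with $M_2(G,\zeta)\le1$ on $\bbS$, and let $h$ be a maximizer for $\cE^\pm(G)$. Let $g=cz^\alpha$, where $m\le|\alpha|\le m'$ and $|g|\le1$ on $\bbS$. Then
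\[
\cE^\pm(G-2g)\geq\cE^\pm(G)-2\re\langle g,h\rangle+\tfrac1{108}\|g\|_2^2.
\]
\end{lemma}

\begin{proof}
We treat $\cE^+$. For $\cE^-$ one replaces the function $\phi$ below by $\bar\phi$. Write $J(k)=\int(\re(G\bar k)-\Psi(k))\,d\sigma$.

If we replace $h$ by zero on a $\bbT^n$-invariant set, we remain in $X^+$. So maximality implies that, on almost every torus in $\bbS$, the mean of $\Psi(h)$ is at most the mean of $|G|$. The latter is at most $1$.

On almost every circle $\{e^{i\vartheta}\zeta\}$ we can thus form the outer function with modulus $s=1-|h|^2$:
\[
\phi(\zeta)=\lim_{r\uparrow1}\exp\Big(-\frac1{2\pi}\int_0^{2\pi}\frac{e^{i\vartheta}+r}{e^{i\vartheta}-r}\,\Psi\big(h(e^{i\vartheta}\zeta)\big)\,d\vartheta\Big).
\]
The degrees of $\phi$ are non-negative. Its mean over a circle is the exponential of the mean of $-\Psi(h)$ over that circle. By Jensen's inequality, its mean over almost every torus is at least $1/e>1/3$.

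Put $u=g\phi/36$. Since $|g|$ is constant on each torus,
\begin{equation}\label{gain}
2\re\langle g,u\rangle\geq\tfrac1{54}\|g\|_2^2.
\end{equation}
We have $|u|\le s/36\le(1-|h|)/18$, so $h+u$ and $h-u$ belong to $X^+$. Furthermore
\begin{align*}
(1-|h+u|^2)(1-|h-u|^2)&=(s-|u|^2)^2-4\big(\re(\bar hu)\big)^2\\
&\geq s^2-6|u|^2=s^2\big(1-|g|^2/216\big).
\end{align*}
Hence $\Psi(h+u)+\Psi(h-u)-2\Psi(h)\le|g|^2/108$. As $J(h+u)\le J(h)$, it follows that $J(h-u)\geq J(h)-\|g\|_2^2/108$. Finally,
\[
\cE^+(G-2g)\geq J(h-u)-2\re\langle g,h-u\rangle,
\]
and \eqref{gain} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maj}]
We may assume that $b\geq0$. Let $l=m'-m+1$. Let $V^+$ and $V^-$ be the operators which multiply the component of degree $d$ by
\[
V^+_d=(1-|d-m|/l)_+\qquad\text{and}\qquad V^-_d=(1-|d-m'|/l)_+,
\]
respectively. They are convolutions along circles with modulated Fej\'er kernels. So they are self-adjoint and contractive on $L^\infty(\sigma)$. For $m\le d\le m'$ we have $V_d^++V_d^-\geq1$, and hence $(V_d^+)^2+(V_d^-)^2\geq\frac12$.

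For signs $\varepsilon_\alpha=\pm1$ let $G_\varepsilon=\sum_\alpha\varepsilon_\alpha b_\alpha z^\alpha$. Choose the signs so that
\[
\cE^+(V^+G_\varepsilon)+\cE^-(V^-G_\varepsilon)
\]
is maximal. Let $h^+$ and $h^-$ be maximizers for the two terms, and put $H=V^+h^++V^-h^-$. Then $|H|\le2$, and the degrees of $H$ lie in $[m,m']$.

Changing one sign $\varepsilon_\alpha$ does not increase the sum. Lemma \ref{bang}, applied to $G=V^\pm G_\varepsilon$ and $g=\varepsilon_\alpha b_\alpha V^\pm_{|\alpha|}z^\alpha$, therefore yields
\[
0\geq-2\varepsilon_\alpha b_\alpha\re\langle z^\alpha,H\rangle+\tfrac1{216}\,b_\alpha^2\|z^\alpha\|_2^2.
\]
So $|\langle H,z^\alpha\rangle|\geq b_\alpha\|z^\alpha\|_2^2/432$ for all $\alpha$. We define
\[
P(z)=432\sum_\alpha\frac{\langle H,z^\alpha\rangle}{\|z^\alpha\|_2^2}\,z^\alpha=432\int_\bbS\frac{H(w)}{(1-z\cdot\bar w)^n}\,d\sigma(w),\qquad z\in\bbB_n.
\]
This is a polynomial with degrees in $[m,m']$, and $|\hat P(\alpha)|\geq b_\alpha$.

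It remains to estimate $P$. By \cite[Proposition 1.4.10]{R}, the integral $\int_\bbS|1-z\cdot\bar w|^{-n-1}d\sigma(w)$ is $O(1/(1-|z|))$. Hence the radial derivative $\mathcal RP=\sum_iz_i\partial_iP$ satisfies $|\mathcal RP(z)|\le C/(1-|z|)$, with $C$ depending only on $n$. We use this for $|z|=1-1/(2m')$. Since $\mathcal RP$ has degree at most $m'$, we obtain
\[
\sup_\bbS|\mathcal RP|\le\big(1-1/(2m')\big)^{-m'}\,2Cm'\le4Cm'.
\]
As $\mathcal RP$ vanishes to order $m$ at the origin, for $\zeta\in\bbS$ we conclude that
\[
|P(\zeta)|\le\int_0^1|\mathcal RP(t\zeta)|\,\frac{dt}t\le4Cm'\int_0^1t^{m-1}dt=\frac{4Cm'}m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
$(i)$ The space $H_v^{2,\infty}$ is contained in \eqref{block}. In view of \eqref{incl}, it suffices to show that every $b$ for which the supremum in \eqref{block} is at most $1$ belongs to $S(H_v^\infty)$.

By Lemma \ref{blocks} the quotients $m_{k+1}/m_k$ are bounded. So Proposition \ref{maj} provides a constant $C$ and polynomials $P_k$ with degrees in $I_k$ such that
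\[
\sup_\bbS|P_k|\le C,\qquad|\hat P_k(\alpha)|\geq v(\rho_k)\rho_k^{|\alpha|}|b_\alpha|\quad\text{for }|\alpha|\in I_k.
\]
Put $f_k(z)=P_k(z/\rho_k)/v(\rho_k)$. The maximum principle on complex lines, used inside and outside the unit circle, gives $|P_k(z)|\le C\max_{d\in I_k}|z|^d$ for all $z\in\bbC^n$. By \eqref{flat} we get, for $|z|=r<R$,
\[
v(r)|f_k(z)|\le C\max_{d\in I_k}\frac{\theta_d(r)}{\theta_d(\rho_k)}\le2C\max_{d\in I_k}\theta_d(r).
\]
By Lemma \ref{blocks}, the partial sums of $b_0+\sum_kf_k$ are bounded in $H_v^\infty$. The blocks $I_k$ are disjoint, so by Montel's theorem these sums converge locally uniformly to a function $f\in H_v^\infty$. It satisfies $|\hat f(\alpha)|\geq|b_\alpha|$ for all $\alpha$.

$(ii)$ Let $C\geq1$, and take $q_-$ and $q_+$ from Proposition \ref{finite} for $\Omega=\bbB_n$. By Lemma \ref{blocks} there are arbitrarily large $k$ with $m_{k+1}/m_k>q_+/q_-$. For such $k$ and $N^2=m_k/q_-$, the proposition gives families $b$ and $\lambda$ supported in $\{|\alpha|\in I_k\}$. Put
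\[
b'_\alpha=\frac{b_\alpha}{v(\rho_k)\rho_k^{|\alpha|}},\qquad\lambda'_\alpha=\lambda_\alpha\,v(\rho_k)\rho_k^{|\alpha|}.
\]
Then $\sum_\alpha\lambda'_\alpha b'_\alpha\geq C$. For $f\in H_v^\infty$ the function $v(\rho_k)f(\rho_kz)$ is bounded by $\|f\|_v$ on $\bbB_n$, so that $\sum_\alpha\lambda'_\alpha|\hat f(\alpha)|\le\|f\|_v$. Finally, for $\zeta\in\bbS$ and $r<R$, \eqref{flat} gives
\[
v(r)M_2(b',r\zeta)=\Big(\sum_\alpha b_\alpha^2|\zeta^\alpha|^2\,\frac{\theta_{|\alpha|}(r)^2}{\theta_{|\alpha|}(\rho_k)^2}\Big)^{1/2}\le2M_2(b,\zeta)\le4.
\]
We now take $C=4^j$, $j\geq1$, and add the resulting families with coefficients $2^{-j}$, as in the proof of Theorem \ref{main1}. This produces a multiplier from $H_v^\infty$ into $\ell_1$, and an element of $H_v^{2,\infty}$ which it does not map into $\ell_1$. That element is not in $S(H_v^\infty)$.
\end{proof}

\end{document}
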